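\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbD}{{\mathbb{D}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Real}{Re}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{ex}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title{Strong Natural Boundaries and Test Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Breuer--Simon theorem: if a
power series has bounded coefficients and bounded $L^1$ means on an arc,
then its right limits are reflectionless on that arc. An elementary
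inequality for complex numbers replaces the theory of boundary values,
and the result carries over to coefficients in a Banach space.
\end{abstract}

\maketitle

\section{Introduction} \label{s1}

This paper gives an elementary proof of the theorem of Breuer and Simon
\cite[Thm.~1.4]{BS} that links the coefficients of a power series to its
size near an arc of the boundary of $\bbD=\{z\mid\abs{z}<1\}$. That
theorem is the source of their results on gap series, finite-valued
series, random series, and Hecke's example.

The method goes back to Agmon \cite{Agmon}, who treated series that
continue analytically across an arc or are bounded in a sector. The $L^1$
version first appeared in \cite{BS}, and we know of no other proof of it
in the literature. It is applied in \cite{BMS,ST}. Dostoglou and Valettas
\cite{DV} approach the applications to random series by different,
probabilistic, methods.

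We begin with the definitions. Throughout,
\begin{equation} \label{1.1}
f(z)=\sum_{n=0}^\infty a_nz^n, \qquad \sup_n\,\abs{a_n}<\infty,
\end{equation}
and we put $a_n=0$ for $n<0$. A sequence $\{b_n\}_{n\in\bbZ}$ is a
\emph{right limit} of $\{a_n\}$ if there are integers $n_j\to\infty$ with
\begin{equation} \label{1.2}
a_{n+n_j}\to b_n \qquad\text{for each } n\in\bbZ.
\end{equation}
Right limits are bounded. To any bounded $\{b_n\}_{n\in\bbZ}$, attach
\begin{equation} \label{1.3}
f_+(z)=\sum_{n\geq 0}b_nz^n \quad (\abs{z}<1), \qquad
f_-(z)=\sum_{n<0}b_nz^n \quad (1<\abs{z}\leq\infty).
\end{equation}
The sequence is \emph{reflectionless} on an open arc
$I\subset\partial\bbD$ if the function that equals $f_+$ inside the
circle and $-f_-$ outside it extends analytically across every point of
$I$. This is a local condition: extensions near different points agree
where they overlap, since they agree off the circle.

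\begin{theorem}[\cite{BS}] \label{T1.1}
Let $f$ be as in \eqref{1.1}, and let $I\subset\partial\bbD$ be an open
arc for which
\begin{equation} \label{1.4}
\sup_{0<r<1}\int_{e^{i\theta}\in I}\abs{f(re^{i\theta})}\,
\frac{d\theta}{2\pi}<\infty.
\end{equation}
Then all right limits of $\{a_n\}$ are reflectionless on $I$.
\end{theorem}

\begin{remarks}
1. One says that $f$ has a \emph{strong natural boundary} when no arc
satisfies \eqref{1.4}. So a single right limit that is reflectionless on
no arc forces a strong natural boundary.

\smallskip
2. If $f$ continues analytically across $I$, then \eqref{1.4} holds on
each arc whose closure lies in $I$. Thus Theorem~\ref{T1.1} contains the
criterion for classical natural boundaries, \cite[Thm.~1.3]{BS}.
\end{remarks}

The proof in \cite{BS} has two stages. The classical criterion is
obtained first, from a lemma of M.~Riesz and Vitali's theorem. The general
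case is then reduced to it by means of Hardy space theory on a sector
(existence of boundary values and $L^1$ convergence to them), the jump
formula for Cauchy integrals, a Painlev\'e-type theorem, and the
Riemann--Lebesgue lemma. We use none of these results, and we never take
pointwise boundary values of $f$.

Instead, we pair the coefficients with test functions. Write
$\zeta=e^{i\theta}$, and for $h\in C^\infty(\partial\bbD)$ let
$h_n=\int_0^{2\pi}h(\zeta)\zeta^n\,\frac{d\theta}{2\pi}$. With primes
denoting $\theta$-derivatives, two integrations by parts give
\begin{equation} \label{1.5}
\abs{h_n}\leq\frac{\norm{h-h''}_\infty}{1+n^2}.
\end{equation}
Hence the sums
\begin{equation} \label{1.6}
A(h)=\sum_{n\in\bbZ}a_nh_n, \qquad B(h)=\sum_{n\in\bbZ}b_nh_n
\end{equation}
converge absolutely. Let $C_0^\infty(I)$ be the set of smooth functions on
$\partial\bbD$ whose closed support lies in $I$. Theorem~\ref{T1.1} is
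the combination of the next two statements.

\begin{theorem} \label{T1.2}
If \eqref{1.1}, \eqref{1.2}, and \eqref{1.4} hold, then $B=0$ on
$C_0^\infty(I)$.
\end{theorem}

\begin{theorem} \label{T1.3}
If $\{b_n\}_{n\in\bbZ}$ is bounded and $B=0$ on $C_0^\infty(I)$, then
$\{b_n\}$ is reflectionless on $I$.
\end{theorem}

\begin{ex}
For $f(z)=(1-z)^{-1}$, the only right limit is $b_n\equiv1$. Here
$B(h)=h(1)$, and $\{b_n\}$ is reflectionless exactly on the arcs that miss
the point $1$. Since $f$ has bounded $L^p$ means for all $p<1$, the
exponent in \eqref{1.4} cannot be lowered.
\end{ex}

Both steps have classical roots. Theorem~\ref{T1.2} is a local form of
Rajchman's theorem \cite{Raj} that the Fourier coefficients of a measure
on the circle tend to zero at $+\infty$ if they do so at $-\infty$; see
de~Leeuw--Katznelson \cite{dLK} for a quantitative version. We prove it
directly, without measures, by perturbing a nearly extremal test function.
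The perturbation is a linearized step of the Schur algorithm. Steps of
this kind were iterated by Fournier \cite{Fou} and Pigno--Smith \cite{PS}
to prove inequalities of Paley type; here one step is enough.
Theorem~\ref{T1.3} is the easy half of the well-known description, going
back to Carleman, of the spectrum of a bounded sequence by analytic
continuation; see \cite[Sect.~VI.8]{Katz} and \cite[Sect.~2.3]{BSW}.
Viewing a power series as a distribution on an arc is also standard in
Tauberian theory \cite{DeV}. Our contribution is to notice that these
ideas yield Theorem~\ref{T1.1}, and to reduce them to the short argument
below. None of the results just cited is used in it.

Sauzin and Tiozzo \cite[Sect.~2.3]{ST} point out that the original proof
does not immediately extend to Banach spaces, where radial limits may fail
to exist. Our argument gives this extension at no extra cost.

\begin{corollary} \label{C1.4}
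Theorem~\ref{T1.1} holds for coefficients in any complex Banach space,
with norms in place of absolute values in \eqref{1.1} and \eqref{1.4}.
The convergence in \eqref{1.2} need only be weak.
\end{corollary}

Sections~\ref{s2} and \ref{s3} contain the proofs of
Theorems~\ref{T1.2} and \ref{T1.3}, and so the entire proof of
Theorem~\ref{T1.1}. Section~\ref{s4} deduces Corollary~\ref{C1.4}.

\section{Right Limits} \label{s2}

This section proves Theorem~\ref{T1.2}. The key is a way of moving a point
of the closed unit disk by an amount of order $t$ while leaving the disk
only by an amount of order $t^2$.

\begin{lemma} \label{L2.1}
If $u,v\in\bbC$ obey $\abs{u},\abs{v}\leq1$, and $0<t\leq\frac12$, then
\begin{equation} \label{2.1}
\abs{u+t(v-u^2\bar v)}\leq 1+2t^2.
\end{equation}
\end{lemma}

\begin{proof}
The square of the left side is
\[
\abs{u}^2+2t(1-\abs{u}^2)\Real(\bar uv)+t^2\abs{v-u^2\bar v}^2,
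\]
which is at most $\abs{u}^2+(1-\abs{u}^2)+4t^2\leq(1+2t^2)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.2}]
For smooth $h$ and $N\in\bbZ$, we have
$A(\zeta^{-N}h)=\sum_na_{n+N}h_n$. For each $n$, $a_{n+n_j}\to b_n$, while
$a_{n-n_j}=0$ for large $j$. Since $\{a_n\}$ is bounded and
$\sum_n\abs{h_n}<\infty$, it follows that
\begin{equation} \label{2.2}
A(\zeta^{-n_j}h)\to B(h), \qquad A(\zeta^{n_j}h)\to0
\qquad\text{for every smooth } h.
\end{equation}

Let $U=\{g\in C_0^\infty(I)\mid\norm{g}_\infty\leq1\}$ and
$M=\sup_{g\in U}\Real A(g)$. Then $M$ is finite by \eqref{1.4}, because
\[
A(g)=\lim_{r\uparrow1}\sum_{n\geq0}a_nr^ng_n
=\lim_{r\uparrow1}\int_0^{2\pi}f(r\zeta)g(\zeta)\,\frac{d\theta}{2\pi}.
\]

Fix $g,h\in U$ and $0<t\leq\frac12$. By Lemma~\ref{L2.1}, with $u=g$ and
$v=\zeta^{-n_j}h$, the function
\[
g+t\,\zeta^{-n_j}h-t\,\zeta^{n_j}g^2\bar h
\]
belongs to $(1+2t^2)U$. Apply $\Real A$ to it and let $j\to\infty$. By
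\eqref{2.2}, the last term drops out, leaving
\begin{equation} \label{2.3}
\Real A(g)+t\Real B(h)\leq(1+2t^2)M.
\end{equation}
Taking the supremum over $g\in U$ gives $\Real B(h)\leq2tM$, and letting
$t\downarrow0$ gives $\Real B(h)\leq0$. As $U$ is invariant under
multiplication by $-1$ and $\pm i$, we conclude that $B=0$ on $U$, hence
on $C_0^\infty(I)$.
\end{proof}

\begin{remark}
The expression in \eqref{2.1} is the first-order expansion in $t$ of the
Schur step $(u+tv)/(1+t\bar vu)$. It involves both $v$ and $\bar v$. This
is what ties the high positive frequencies of $f$ to its negative
frequencies, which are absent.
\end{remark}

\section{Analytic Continuation} \label{s3}

We turn to Theorem~\ref{T1.3}. The idea is to apply $B$ to the Cauchy
kernel, whose singularity can be cut out when it lies on $I$.

\begin{proof}[Proof of Theorem~\ref{T1.3}]
Let $K_z(\zeta)=\zeta/(\zeta-z)$. This equals
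$\sum_{n\geq0}z^n\zeta^{-n}$ if $\abs{z}<1$ and $-\sum_{n<0}z^n\zeta^{-n}$
if $\abs{z}>1$, so
\begin{equation} \label{3.1}
B(K_z)=\begin{cases}
f_+(z), & \abs{z}<1,\\
-f_-(z), & \abs{z}>1.
\end{cases}
\end{equation}

Given $\zeta_0\in I$, choose $\delta>0$ and $\chi\in C_0^\infty(I)$ with
$\chi(\zeta)=1$ whenever $\abs{\zeta-\zeta_0}<2\delta$. For $z$ in the
disk $\Delta=\{z\mid\abs{z-\zeta_0}<\delta\}$, put $H_z=(1-\chi)K_z$,
understood to be zero where $\chi=1$. On the support of $1-\chi$ we have
$\abs{\zeta-z}\geq\delta$. Therefore each coefficient $(H_z)_n$ is
analytic in $z\in\Delta$, and $\norm{H_z-H_z''}_\infty$ is bounded on
$\Delta$. By \eqref{1.5}, the series
\[
B(H_z)=\sum_{n\in\bbZ}b_n(H_z)_n
\]
converges uniformly on $\Delta$, so its sum is analytic there. If
$z\in\Delta$ and $\abs{z}\neq1$, then
$K_z-H_z=\chi K_z\in C_0^\infty(I)$, and so $B(H_z)=B(K_z)$. Thus
$B(H_z)$ extends the function \eqref{3.1} analytically across $\zeta_0$.
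\end{proof}

This completes the proof of Theorem~\ref{T1.1}.

\section{Vector-Valued Series} \label{s4}

\begin{proof}[Proof of Corollary~\ref{C1.4}]
Let $X$ be the Banach space. Weak limits obey
$\norm{b_n}\leq\sup_k\norm{a_k}$, so the series for $B(h)$ converges
absolutely in $X$. For $\ell\in X^*$, the scalar series $\ell\circ f$
satisfies \eqref{1.1} and \eqref{1.4} and has $\{\ell(b_n)\}$ as a right
limit. By Theorem~\ref{T1.2}, $\ell(B(h))=0$ for all
$h\in C_0^\infty(I)$, so $B=0$ on $C_0^\infty(I)$ by the Hahn--Banach
theorem. The proof in Section~\ref{s3} now applies without change, the
series for $B(H_z)$ converging uniformly in norm.
\end{proof}

\end{document}
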